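\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\gp}{\mathfrak{g}_P}
\newcommand{\slc}{SL(2;\mathbb{C})}
\newcommand{\Met}{\mathfrak{M}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
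\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Generic Metrics for the Kapustin-Witten Equations]{A Generic Metrics Theorem for the Kapustin-Witten Equations with a Nahm Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove transversality for the unperturbed $SU(2)$ and $SO(3)$ Kapustin-Witten equations with a Nahm pole. For a generic metric on a closed three-manifold $Y$, every Nahm pole solution over the Riemannian product $Y\times(0,+\infty)$ with a non-degenerate flat limit is regular. Over a four-manifold $X$ with boundary, a generic change of the metric in a thin collar, fixing the boundary metric, makes the moduli space smooth of dimension $-3\chi(X)$. Hence there is generically no Nahm pole solution when $\chi(X)>0$. As an application, we show that the obstruction to gluing two Nahm pole solutions along an acyclic limit can always be removed by an arbitrarily small change of the metric. The proofs use the second variation of the equations along rapidly oscillating metrics.
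\end{abstract}

\maketitle

\section{Introduction}

Witten \cite{Wi} conjectured that quantum invariants of three-manifolds and knots can be computed by counting solutions to an elliptic boundary value problem in dimension four. Let $X$ be an oriented Riemannian 4-manifold with boundary, $P$ an $SU(2)$ or $SO(3)$ bundle over $X$, and $\gp$ its adjoint bundle. The unknowns are a connection $A$ and a $\gp$-valued 1-form $\Phi$, subject to the Kapustin-Witten equations
\begin{equation}\label{KW}
F_A-\Phi\wedge\Phi+\star_4 d_A\Phi=0,\qquad d_A\star_4\Phi=0.
\end{equation}
Along the boundary $\Phi$ has a prescribed simple pole, called the Nahm pole. For a 3-manifold $Y$, the count takes place over the Riemannian product $Y\times(0,+\infty)$.

Such a count needs a Fredholm theory, compactness and transversality. The Fredholm theory is due to Mazzeo and Witten \cite{MW}, who found the index to be $-3\chi(X)$. Compactness over $Y\times(0,+\infty)$ was studied by Leung and Takahashi \cite{LT} and by Taubes \cite{Tau}, who proved a compactness theorem when $Y$ has positive Ricci curvature. Solutions are known for special geometries \cite{He1,He2,HM,Mi}. In \cite{He2}, He proved a gluing theorem with an obstruction class and asked whether a general 4-manifold with boundary carries a Nahm pole solution. He pointed out that no transversality result was available, and his existence theorem is for equations with an error term.

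We prove that transversality can be achieved by varying the metric alone. Call a solution \emph{regular} if the linearization of \eqref{KW} is surjective, that is, if the group $H^2$ of its Kuranishi complex vanishes. The function spaces are given in Section 3. A flat $\slc$ or $PSL(2;\mathbb C)$ connection $\rho$ is \emph{non-degenerate} if $H^1(Y;\operatorname{ad}\rho)=0$, and \emph{acyclic} if also $H^0(Y;\operatorname{ad}\rho)=0$.

\begin{theorem}\label{thmA}
Let $Y$ be a closed connected oriented 3-manifold. For a residual set of smooth metrics $h$ on $Y$, every Nahm pole solution over $(Y\times(0,+\infty),\,h+dy^2)$ that converges to a non-degenerate flat connection is regular. In particular, these solutions have no infinitesimal deformations and form a zero-dimensional manifold.
\end{theorem}

The limit may be reducible. Thus for $Y=S^3$, or whenever $\pi_1(Y)$ is finite, every flat limit is allowed. We emphasize that the perturbation is independent of $y$, so the equations are exactly those of Witten's proposal.

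For general 4-manifolds, the boundary metric can be kept fixed.

\begin{theorem}\label{thmB}
Let $X$ be a connected oriented 4-manifold with compact non-empty boundary and finitely many cylindrical ends, possibly none. Let $g_0$ be a metric which is a product near the boundary and over the ends, and fix a collar of one boundary component $Z$. Let $\Met$ be the space of smooth metrics that equal $g_0$ outside this collar and agree with $g_0$ to infinite order along $Z$. For a residual set of $g\in\Met$, every Nahm pole solution with acyclic limits, on every bundle $P$, is regular. The moduli space is then a smooth manifold of dimension $-3\chi(X)$.
\end{theorem}

This gives a negative answer to He's question for generic metrics.

\begin{corollary}\label{corC}
If $X$ is compact and $\chi(X)>0$, then for generic $g\in\Met$ there is no Nahm pole solution over $(X,g)$. This applies whenever $b_1(X)=0$ and $\partial X$ is connected.
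\end{corollary}

Genericity is necessary here. The rotationally symmetric solution over $D^4$ in \cite{He1} remains a solution after a radial conformal change that makes the metric a product near the boundary.

Our last result removes the obstruction class from \cite[Theorem 1.1]{He2}. It makes no assumption on $H^2$ or on the index.

\begin{theorem}\label{thmD}
For $i=1,2$, let $X_i$ and $\Met_i$ be as in Theorem \ref{thmB}. Suppose $g_i\in\Met_i$ admits a Nahm pole solution with acyclic limits, and that the two solutions have the same limit over a pair of ends whose cross-sections are identified by an orientation reversing isometry. Given neighborhoods $\mathfrak N_i\subset\Met_i$ of $g_i$, for every sufficiently large $T$ there are $g_i'\in\mathfrak N_i$ such that the manifold obtained by joining $(X_1,g_1')$ and $(X_2,g_2')$ with a neck of length $T$ carries an exact Nahm pole solution.
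\end{theorem}

Theorem \ref{thmB} is the counterpart of the generic metrics theorem of Freed and Uhlenbeck \cite{FU}. For related non-abelian equations with additional fields, the results in \cite{Fe,Tan,DG} add perturbations other than the metric. The argument of \cite{FU} shows that no element of the cokernel is orthogonal to all variations of the metric. Its local form fails here. At the standard Nahm pole over a half-space, each constant traceless symmetric matrix $c$ gives a solution $(yc,0,0)$ of the adjoint equation, in the notation of Section 4, which is orthogonal to every compactly supported variation of the metric. Theorem \ref{thmA} has a further difficulty: orthogonality to variations of $h$ only says that certain integrals over the rays $\{x\}\times(0,+\infty)$ vanish.

We therefore use the second variation. We perturb the metric by a circularly polarized wave of frequency $k$ along the boundary. The solution responds in a layer of width $1/k$, where the equations reduce to an ordinary differential equation. As $k\to\infty$, the quadratic term of the response recovers the leading boundary coefficient of a cokernel element. By unique continuation, the Hessian of the obstruction has infinite rank wherever its first derivative vanishes. So the first order argument can fail only in infinite codimension.

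Several of these ideas come from other subjects. Oscillations with a non-trivial quadratic mean are basic in homogenization \cite{MT}, and Beltrami waves are used in this way in \cite{DS}. The use of Hessians of large index to find regular zeros comes from control theory \cite{Ag,AS}. The strategy of discarding a failure of transversality that has infinite codimension appears in \cite{We}. We do not treat knot singularities or compactness, and we do not prove that solutions exist for every $X$ with $\chi(X)\le0$.

The paper is organized as follows. Section 2 fixes the setting and records two identities. Section 3 collects the Fredholm theory and states the main proposition on the Hessian. In Section 4 we find the leading boundary term of a cokernel element, and in Section 5 we compute the second variation. Section 6 proves Theorems \ref{thmA} and \ref{thmB}. Section 7 proves Theorem \ref{thmD} and gives examples.

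\section{Preliminaries on the Equations and the Nahm Pole}

\subsection{The Two Settings}
We treat two cases together.

\smallskip
\noindent\textbf{Case I.} $X$, $Z$ and $\Met$ are as in Theorem \ref{thmB}, and the flat limits are acyclic.

\noindent\textbf{Case II.} $X=Y\times[0,+\infty)$, $Z=Y\times\{0\}$, $\Met$ is the space of smooth product metrics, and the flat limit is non-degenerate.
\smallskip

In both cases $\Met$ is an open subset of a separable Fr\'echet affine space, so it is a second countable Baire space.

Let $y$ be the distance to the boundary. We write $f=\MO(y^\nu)$ if $f$ and all its derivatives by $y\partial_y$ and by tangential vector fields are $O(y^\nu)$. We normalize the inner product on $\gp$ so that oriented orthonormal frames satisfy $[t_1,t_2]=t_3$ cyclically.

\begin{definition}\label{defNP}
A Nahm pole solution is a smooth solution $u=(A,\Phi)$ of \eqref{KW} over the interior of $X$ which, in some gauge, has the following properties.

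(1) At the boundary it is polyhomogeneous, with
\[
A=\omega+\MO(y^{1/2}),\qquad \Phi=y^{-1}e+\MO(y^{1/2}).
\]
Here $e:T\partial X\to\gp$ is an orientation preserving isometry and $\omega$ is the Levi-Civita connection, transported by $e$.

(2) Over each end it converges exponentially, with all derivatives, to a pair $(A_\rho,\phi_\rho)$ on the cross-section, where $\rho=A_\rho+i\phi_\rho$ is an allowed flat limit and $d_{A_\rho}^\star\phi_\rho=0$.
\end{definition}

Weaker asymptotic assumptions lead to the same solutions; see \cite[Proposition 5.9]{MW} and \cite{He3} for (1), and \cite[Section 7]{He2} for (2).

Write $H^0_\rho$ for the space of $A_\rho$-parallel sections of $\gp$ that commute with $\phi_\rho$. Its complexification is $H^0(Y;\operatorname{ad}\rho)$. If $0\ne\sigma\in H^0_\rho$, then $\phi_\rho$ is $\sigma$ times a real harmonic 1-form, and is a harmonic representative of a class in $H^1(Y;\operatorname{ad}\rho)$. Thus a non-degenerate limit is either acyclic, or reducible with $\phi_\rho=0$.

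\subsection{The Equations over a Collar}
In normal coordinates near $Z$, a metric in $\Met$ is $dy^2+h_y$, with $h_y=h+\MO(y^\infty)$. In Case II, $h_y=h$ for all $y$. Write $\Phi=\phi+\phi_ydy$ and $E=\iota_{\partial_y}F_A$. From now on $\star$, $\vol$, $d_A$ and $F_A$ refer to the slices unless we say otherwise. With the orientation $\vol\wedge dy$, the equations \eqref{KW} say that the following expressions vanish:
\begin{equation}\label{flow}
\begin{split}
\MF_1&=\star(E-[\phi_y,\phi])-d_A\phi,\\
\MF_2&=\star(\nabla_y\phi-d_A\phi_y)-F_A+\phi\wedge\phi,\\
\MF_3&=\nabla_y(\phi_y\,\vol)+d_A\star\phi.
\end{split}
\end{equation}
We pair $\MF=(\MF_1,\MF_2,\MF_3)$ with a triple $\psi=(\psi_1,\psi_2,\beta)$ of $\gp$-valued forms of degrees $1,1,0$ by
\[
\lan\psi,\MF\ran=\int dy\int_Z\lan\psi_1\wedge\MF_1\ran+\lan\psi_2\wedge\MF_2\ran+\lan\beta,\MF_3\ran .
\]
For a variation $\eta=(a+a_ydy,\,b+b_ydy)$ of $u$, put
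\[
\MT_1=\nabla_ya-d_Aa_y-[b_y,\phi]-[\phi_y,b],\qquad
\MT_2=\nabla_yb-d_Ab_y+[a_y,\phi]-[a,\phi_y].
\]
The linearization of \eqref{flow} is
\begin{equation}\label{lin}
\ML\eta=\begin{pmatrix}
\star\MT_1-d_Ab-[\phi\wedge a]\\
\star\MT_2-d_Aa+[\phi\wedge b]\\
\nabla_y(b_y\vol)+[a_y,\phi_y]\vol+d_A\star b+[a\wedge\star\phi]
\end{pmatrix}.
\end{equation}

A metric in dimension three is determined by $\star:\Lambda^1\to\Lambda^2$. If $m$ is a symmetric endomorphism of $\Lambda^1$, then for small $t$
\begin{equation}\label{path}
\star_t=\star\circ(1+tm)
\end{equation}
is the Hodge operator of a metric with volume form $\det(1+tm)\vol$. Along this path \eqref{flow} is affine in $t$, except for the term $\nabla_y(\phi_y\vol)$.

Near $Z$ we work in temporal gauge and identify $\gp$ with $TZ$ by $e$. Then $\gp$-valued 1-forms are endomorphisms, and $e$ is the identity. Put $\curl=\star d_A$ and $\mathsf L_\phi a=\star[\phi\wedge a]$. Both are formally self-adjoint. The operator $\mathsf L=\mathsf L_e$ has eigenvalues
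\begin{equation}\label{eig}
2,\quad 1,\quad -1
\end{equation}
on scalar, skew and traceless symmetric endomorphisms respectively.

\subsection{Two Identities}
Let $d^0\xi=(-d_A\xi,[\xi,\Phi])$ be the infinitesimal gauge action over $X$. The first identity is
\[
\Delta_u:=d^{0,\star}d^0=\nabla_A^\star\nabla_A+\operatorname{ad}(\Phi)^\star\operatorname{ad}(\Phi).
\]

\begin{lemma}\label{vanish}
Suppose $y\Phi\to e$ at the boundary. If $\Delta_u\xi=0$, $\xi=O(y^\lambda)$ for some $\lambda>-1$, and $\xi$ is bounded over the ends, then $\xi=0$.
\end{lemma}
\begin{proof}
By Kato's inequality, $|\xi|$ is subharmonic, and near the boundary
\[
d^\star d|\xi|+(2-o(1))y^{-2}|\xi|\le0.
\]
Choose $\max(0,-\lambda)<\sigma<1$. Then $y$ and $y^{-\sigma}$ are supersolutions for small $y$. Comparing with $Cy+\varepsilon y^{-\sigma}$ and letting $\varepsilon\to0$ gives $|\xi|\le Cy$. A bounded non-negative subharmonic function on a manifold with cylindrical ends vanishes if it vanishes on the non-empty boundary.
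\end{proof}

The second identity holds for a product metric and an arbitrary pair $u$:
\begin{equation}\label{noether}
\nabla_y\MF_3-d_A\MF_2-[\MF_1\wedge\phi]=-(\Delta_u\phi_y)\,\vol .
\end{equation}
To see this, write $\nabla_y d_A\star\phi=d_A\star\nabla_y\phi+[\star E\wedge\phi]$. Then substitute for $\star\nabla_y\phi$ and $\star E$ from \eqref{flow}, and use $d_A(F_A-\phi\wedge\phi)=-[d_A\phi\wedge\phi]$. With Lemma \ref{vanish}, this recovers the known fact that $\phi_y=0$ in Case II; compare \cite[Section 4]{He2}.

\section{Fredholm Theory and the Kuranishi Model}

\subsection{Function Spaces}
Fix
\[
\lambda=-\tfrac34,\qquad\alpha=\tfrac18 .
\]
Let $u$ be a Nahm pole solution for $g\in\Met$, and let $\MD=(\ML,d^{0,\star})$ be its gauge fixed linearization. Choose $\delta>0$ smaller than the rate of convergence of $u$ and than the absolute values of the non-zero eigenvalues of the limiting operators over the ends.

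For $j=0,1,2$, let $\ME^j$ be the Banach space of locally $C^{j,\alpha}$ sections with the following behavior.
\begin{itemize}
\item Near the boundary they lie in $y^{\lambda+j-1}C^{j,\alpha}_0$. Here $C_0^{j,\alpha}$ is the H\"older space defined with the derivatives $y\nabla$ and the distance of $y^{-2}g$.
\item Over an end with coordinate $y$, they are the sum of a $y$-independent $C^{j,\alpha}$ section, called the limit, and an element of $e^{-\delta y}C^{j,\alpha}$.
\end{itemize}
For an acyclic end the limit is arbitrary. This lets $(A_\rho,\phi_\rho)$ move with the metric. For a reducible end, which occurs only in Case II, we require the limit to be zero in $\ME^0$, of the form $(0,\sigma dy)$ with $\sigma\in H^0_\rho$ in $\ME^1$, and an element of $H^0_\rho$ in $\ME^2$.

Let $\zeta(y)$ be a cut-off function equal to $1$ near $Z$ and supported in the collar. For a metric $g'$ near $g$ with boundary metric $h'$ on $Z$, put $e_{h'}=e\circ(h^{-1}h')^{1/2}$. The configurations for $g'$ are the elements of
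\begin{equation}\label{config}
u+\bigl(0,\ \zeta y^{-1}(e_{h'}-e)\bigr)+\ME^1 .
\end{equation}
The middle term vanishes in Case I. In Case II, centering this construction at another metric changes it by a gauge transformation that depends smoothly on $h'$.

Let $\widehat\Met$ be the space of metrics in the $C^4$ closure of $\Met$. The terms of order $y^{-2}$ in the equations cancel, and $2\lambda>\lambda-1$. Hence the equations define a smooth map $\MF:\widehat\Met\times\ME^1\to\ME^0$. It is equivariant for the gauge group with Lie algebra $\ME^2$.

The next proposition collects the known theory in the form we need.

\begin{proposition}\label{fred}
(1) $\MD:\ME^1\to\ME^0$ is Fredholm, of index $-3\chi(X)$ in Case I and $0$ in Case II.

(2) $\Delta_u:\ME^2\to\ME^0$ is an isomorphism.

(3) The image of $\ML$ is the annihilator of a finite dimensional space $H^2_u$ of smooth solutions of $\ML^\star\psi=0$. These are $\MO(y)$ at the boundary and decay exponentially over the ends.

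(4) A zero of $\MF$ near $(g,u)$ whose metric lies in $\Met$ is gauge equivalent to a Nahm pole solution.
\end{proposition}
\begin{proof}
At the boundary we use the following results of \cite[Sections 2 and 5]{MW}. The operator $y\MD$ is uniformly degenerate elliptic, with indicial roots $\pm1,\pm2$, and its normal operator is invertible for weights in $(-1,1)$. It therefore has a parametrix in the calculus of \cite{Ma}, which is bounded on the weighted H\"older spaces. Elements of the kernel and cokernel for these weights are polyhomogeneous and $\MO(y)$. A solution of \eqref{KW} that differs from the pole by $O(y^{-1+\varepsilon})$ satisfies Definition \ref{defNP}(1) after gauge fixing. Terms of order $y^\infty$ in the metric do not affect these statements. Over the ends we use \cite{LM}: an asymptotically cylindrical elliptic operator is Fredholm at non-critical weights, and its index jumps by the multiplicity of a critical weight.

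This gives the Fredholm property in (1). The index in Case I is computed in \cite[Section 4.2]{MW} and \cite[Section 5.6]{He2}. Over a product, $\MD$ is conjugate to $-\MD^\star$ by a bundle isometry \cite{MW}. So in Case II the indices for the weights $e^{\pm\delta y}$ are opposite. They differ by $2\dim H^0_\rho$, the contribution of the constant modes of $a_y$ and $b_y$. The index on decaying sections is thus $-\dim H_\rho^0$, and the allowed limits bring it to $0$.

The normal operator of $y^2\Delta_u$ is the scalar operator $y^2d^\star d+2$, with indicial roots $-1$ and $2$. Since $\Delta_u$ is formally self-adjoint, the same count shows that it has index zero. Lemma \ref{vanish} gives (2).

By (2) and $\ML d^0=0$, the image of $\MD$ is $\operatorname{Im}\ML\oplus\ME^0$. Hence cokernel elements have no component dual to the gauge condition. Over a reducible end they could a priori converge to $(0,0,\sigma)$ with $\sigma\in H^0_\rho$. Pairing with the image of a section with limit $(0,\sigma dy)$ shows that $\sigma=0$. This gives (3).

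For (4), it remains to identify the limit, as elliptic regularity then applies. Over an acyclic end, the limit is a solution over $Y\times S^1$. It is flat by the vanishing theorem \cite[Section 2.1]{MW}. Its $dy$ components are then parallel, so they vanish, since acyclicity is an open condition. Over a reducible end, $\phi_y=0$ by \eqref{noether} and Lemma \ref{vanish}.
\end{proof}

\subsection{The Kuranishi Model}\label{kur}
By Proposition \ref{fred}(2), $\operatorname{Ker}d^{0,\star}$ is a local slice for the gauge action. The implicit function theorem gives a smooth map
\[
\MK:\widehat\Met\times\R^{n_1}\longrightarrow\R^{n_2},
\]
defined near $(g,0)$, whose zeros parametrize the nearby solutions in the slice. At each zero, the cokernel of $\partial_x\MK$ is that of $\ML$, where $x$ is the coordinate of $\R^{n_1}$. Likewise the cokernel of $D\MK$ is that of the full derivative $D\MF$.

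Countably many such charts contain all Nahm pole solutions for all $g\in\Met$, up to gauge. Indeed, there are countably many choices of bundle, residue and reducible non-degenerate limit up to isomorphism, and we may take $\delta$ rational. For fixed choices, solutions in the gauge of Definition \ref{defNP} are smooth and decay strictly faster than $\ME^1$ requires. They therefore lie in a separable subspace.

\subsection{The Hessian}
Fix a Nahm pole solution $(g,u)$. Let $K$ be the space of vectors $(\dot g,\dot u)$ in the kernel of $D\MF$ with $\dot g$ tangent to $\Met$. Here $\dot u$ is the full variation of \eqref{config}, including the variation of the pole.

\begin{definition}
An element $\psi\in H^2_u$ is critical if it annihilates the image of $D\MF$. Its Hessian is the quadratic form
\[
\MH_\psi(V)=\tfrac12\lan\psi,D^2\MF(V,V)\ran,\qquad V\in K.
\]
\end{definition}

Since $\psi$ is critical, $\MH_\psi(V)$ is the coefficient of $t^2$ in $\lan\psi,\MF\ran$ along any smooth path with velocity $V$. Since $\MF$ vanishes to second order along the path, it does not matter whether we write the equations as \eqref{KW} or as \eqref{flow}. By equivariance, gauge directions lie in the null space of $\MH_\psi$. Thus, in any Kuranishi chart containing the solution, $\psi$ corresponds to a covector $\ell$ with $\ell\circ D\MK=0$, and $\MH_\psi$ corresponds to $\frac12\ell\circ D^2\MK$ on $\operatorname{Ker}D\MK$.

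\begin{proposition}\label{main}
If $\psi\neq0$ is critical, then $\MH_\psi$ has infinite rank. In Case I, it is positive definite on subspaces of arbitrarily large dimension, and also negative definite on subspaces of arbitrarily large dimension.
\end{proposition}

The proof occupies the next two sections.

\section{The Obstruction Space near the Boundary}

\subsection{Unique Continuation}
We need a version of the theorem of Agmon and Nirenberg \cite{AN} with a singular potential.

\begin{lemma}\label{uc}
Let $D(y)$, $0\le y\le T$, be a smooth family of formally self-adjoint first order operators on a fixed Euclidean bundle over $Z$. Suppose $\eta=\MO(y^\infty)$ and
\[
\|\partial_y\eta-D\eta\|\le Cy^{-1}\|\eta\|
\]
in $L^2(Z)$. If $D$ is independent of $y$, then $\eta=0$ on $(0,T)$. If $D(y)$ is elliptic, then $\eta=0$ for small $y$.
\end{lemma}
\begin{proof}
Put $t=\log y$ and $B=\tau-yD$, with $\tau$ large. Let $w=\MO(y^\infty)$ vanish near $y=T$. Since $-\partial_tB=\tau-B+y^2\partial_yD$, integration by parts gives
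\[
\int\|\partial_tw+Bw\|^2dt\ge\int\Bigl(\|Bw\|^2-\lan Bw,w\ran+\tau\|w\|^2+y^2\lan(\partial_yD)w,w\ran\Bigr)dt.
\]
In the first case the last term is zero. In the second case the elliptic estimate bounds it by $Cy(\|Bw\|+\tau\|w\|)\|w\|$, and we decrease $T$. In both cases the right side is at least $\frac\tau2\int\|w\|^2dt$ for large $\tau$.

Take $w=y^{-\tau}\theta\eta$, where the cut-off $\theta$ equals $1$ on $(0,T']$ and vanishes near $T$. Then $\partial_tw+Bw=y^{1-\tau}(\partial_y-D)(\theta\eta)$, so
\[
\Bigl(\frac\tau2-2C^2\Bigr)\int y^{-2\tau}\|\theta\eta\|^2dt\le C'(T')^{-2\tau}.
\]
Letting $\tau\to\infty$ gives $\eta=0$ on $(0,T')$.
\end{proof}

\subsection{The Leading Term}
Let $\psi=(\psi_1,\psi_2,\beta)\in H^2_u$. In Case I, put $\psi^\flat=\psi$. In Case II, we remove $\beta$ near the boundary as follows. For a section $\xi$ of $\gp$, set
\[
\psi_\xi=([\phi,\xi],\,-d_A\xi,\,\nabla_y\xi).
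\]
The map $\xi\mapsto-\psi_\xi$ is the formal adjoint of the operator on the left of \eqref{noether}. Hence, for compactly supported $\eta$,
\begin{equation}\label{psixi}
\lan\psi_\xi,\ML\eta\ran=\int_X\lan\Delta_u\xi,b_y\ran .
\end{equation}
Let $\xi$ solve $\nabla_y\xi=\beta$ with $\xi|_Z=0$. It is $\MO(y^2)$ and bounded. Put $\psi^\flat=\psi-\psi_{\zeta\xi}$.

\begin{proposition}\label{lead}
Let $0\ne\psi\in H_u^2$. In Case I, assume $\beta=\MO(y^\infty)$ at $Z$. Then one of the following holds at $Z$:

(1) $\psi^\flat=(yc,0,0)+\MO(y^{3/2})$, where $c\not\equiv0$ is a traceless symmetric tensor on $Z$;

(2) $\psi^\flat=(0,y^2\gamma e,0)+\MO(y^{5/2})$, where $\gamma\not\equiv0$ is a function on $Z$.
\end{proposition}
\begin{proof}
By \eqref{psixi}, $\psi^\flat$ satisfies the components of the adjoint equation dual to $a$, $b$ and $a_y$. If $\phi_y$ and the third component of $\psi^\flat$ vanish, then by \eqref{lin} these are
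\begin{equation}\label{adj}
\begin{gathered}
\nabla_y\psi^\flat_1=-\mathsf L_\phi\psi^\flat_1-\curl\psi^\flat_2,\qquad
\nabla_y\psi^\flat_2=\mathsf L_\phi\psi^\flat_2-\curl\psi^\flat_1,\\
\textstyle\sum_i[\phi_i,\psi^\flat_{2,i}]=d_A^\star\psi^\flat_1 .
\end{gathered}
\end{equation}
In Case I there are additional terms, which are brackets with $\phi_y$ or are $\MO(y^\infty)$. In either case, if $\psi^\flat=\MO(y^\nu)$, then
\[
(y\partial_y+\mathsf L)\psi_1^\flat,\qquad(y\partial_y-\mathsf L)\psi_2^\flat,\qquad\text{the skew part of }\psi_2^\flat
\]
are all $\MO(y^{\nu+1})$. By \eqref{eig}, the only positive exponents left are $1$, for the traceless symmetric part of $\psi^\flat_1$, and $2$, for the scalar part of $\psi^\flat_2$.

Integrating these ordinary differential equations with $\nu=1$ gives the expansion in (1). If $c\equiv0$, we take $\nu=3/2$ and get the expansion in (2). If also $\gamma\equiv0$, iteration gives $\psi^\flat=\MO(y^\infty)$. We show that this forces $\psi=0$.

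In Case I, after identifying the $L^2$ spaces of the slices, the equation $\MD^\star(\psi,0)=0$ has the form in Lemma \ref{uc} with $D$ elliptic. So $\psi$ vanishes near $Z$. As $\MD\MD^\star$ has scalar principal symbol, $\psi=0$ by Aronszajn's theorem \cite{Ar}.

In Case II, $\psi-\psi_\xi$ has zero third component and satisfies \eqref{adj} over the whole cylinder. Apply Lemma \ref{uc} in temporal gauge, with the fixed operator $D(\psi_1,\psi_2)=-(\star d_\omega\psi_2,\star d_\omega\psi_1)$ and arbitrary $T$. We get $\psi=\psi_\xi$. Now \eqref{psixi} gives $\Delta_u\xi=0$, so $\xi=0$ by Lemma \ref{vanish}.
\end{proof}

\section{The Second Variation}

Throughout this section $\psi\ne0$ is critical. Our variations depend on a large frequency $k$, and depend linearly on an amplitude $\vartheta$. The amplitude lies in a fixed finite dimensional space $\Theta$ of smooth real functions with small support. Constants may depend on $\Theta$.

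\subsection{Correcting Approximate Solutions}

\begin{lemma}\label{correct}
Let $(\dot g_k,w_k)$ be tangent vectors at $(g,u)$, with $\dot g_k$ tangent to $\Met$ and with norms bounded by a power of $k$. Put $r_k=(D\MF(\dot g_k,w_k),\,d^{0,\star}w_k)$. Suppose $D\MF(\dot g_k,w_k)$ has pairing $O(k^{-\infty})$ with each element of $H_u^2$. Then there are $v_k\in\ME^1$ and $V_k\in K$, depending linearly on the data, with
\[
\|v_k\|_{\ME^1}\le C\|r_k\|_{\ME^0},\qquad V_k=(\dot g_k,\,w_k+v_k)+O(k^{-\infty}).
\]
\end{lemma}
\begin{proof}
Choose a bounded operator $G$ with $\MD G=1-\pi$. Here $\pi$ is a projection onto a complement of $\operatorname{Im}\ML$, given by pairing with $H^2_u$. Put $v_k=-Gr_k$. Then $D\MF(\dot g_k,w_k+v_k)=\pi r_k=O(k^{-\infty})$. This vector lies in the finite dimensional space $\operatorname{Im}\pi\cap\operatorname{Im}D\MF$. On that space $D\MF$ has a right inverse whose metric component is smooth, because $\Met$ is dense in $\widehat\Met$ and $\operatorname{Im}\ML$ has finite codimension. We subtract the corresponding preimage.
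\end{proof}

The pairings in the hypothesis depend only on $\dot g_k$. Below, they are integrals of $e^{\pm ikz}$, with $dz\ne0$, against amplitudes whose derivatives of every order along $\nabla z$ have $L^1$ norm $O(k^N)$ for a fixed $N$. So the hypothesis holds by integration by parts. The term $O(k^{-\infty})$ in $V_k$ does not affect any of our asymptotics, and we drop it.

\subsection{Conformal Variations}

\begin{lemma}\label{conf}
In Case I, either the conclusion of Proposition \ref{main} holds, or $\beta=\MO(y^\infty)$ at $Z$ and $\lan\nabla_y\beta,\phi_y\ran=0$ near $Z$.
\end{lemma}
\begin{proof}
In this proof we use four-dimensional notation. Consider the quadratic form $\Sigma(\nu)=\lan\nabla_\nu\beta,\Phi(\nu)\ran$ on the tangent spaces of the open collar. For the metric $(1+tf)g$, the first equation of \eqref{KW} is unchanged and the second becomes $d_A((1+tf)\star_4\Phi)=0$. Since $\psi$ is critical, $\Sigma$ is traceless.

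Let $z$ be a function without critical points on a small ball in the open collar, and put $\nu=dz/|dz|$. For $\vartheta$ supported in this ball, set
\[
f=\vartheta\cos kz,\qquad b_0=-f\,\Phi(\nu)\,\nu .
\]
Then $dz\wedge b_0=0$, and $b_0+f\Phi$ is orthogonal to $dz$. Hence the residual of $(fg,(0,b_0))$ has no term of order $k$. It equals $\Re(e^{ikz}R)$, with $R$ smooth, compactly supported and independent of $k$.

Let $\sigma$ be the invertible symbol defined by $\MD(e^{ikz}\eta)=e^{ikz}(k\sigma\eta+\MD\eta)$. Adding $-k^{-1}\Re(e^{ikz}\sigma^{-1}R)$ to $(0,b_0)$ makes the residual $O(k^{\alpha-1})$ in $\ME^0$. Lemma \ref{correct} gives $V_k=(fg,(a,b))$, where $(a,b-b_0)\to0$ in the supremum norm with weight $y^\lambda$.

The coefficient of $t^2$ in the equations is
\[
\bigl(a\wedge a-b\wedge b+\star_4[a\wedge b],\ \ d_A(f\star_4b)+[a\wedge\star_4(f\Phi+b)]\bigr).
\]
As $b_0\wedge b_0=0$, only $d_A(f\star_4b_0)$ contributes in the limit. Integrating by parts against $\beta$, we obtain
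\[
\MH_\psi(V_k)\longrightarrow\frac12\int_X\vartheta^2\,\Sigma(\nu).
\]
If $\Sigma\not\equiv0$, we can choose the ball and $z$ so that $\Sigma(\nu)$ has either prescribed sign throughout the ball. Since $\dim\Theta$ is arbitrary, Proposition \ref{main} follows.

If $\Sigma\equiv0$, then $\lan\nabla_y\beta,\phi_y\ran=0$ and $\lan\nabla_y\beta,\phi_i\ran=-\lan\nabla_i\beta,\phi_y\ran$. Since $y\phi\to e$, the bound $\beta=\MO(y^n)$ implies $\nabla_y\beta=\MO(y^{n+1})$. Starting from $\beta=\MO(y)$, we get $\beta=\MO(y^\infty)$.
\end{proof}

From now on we assume the second alternative in Case I. Then Proposition \ref{lead} applies in both cases. Let $j\in\{1,2\}$ be the alternative that holds there, so that $\psi^\flat=\MO(y^j)$.

\begin{lemma}\label{j1}
In Case I, $j=1$.
\end{lemma}
\begin{proof}
Take $m=f\cdot\mathrm{Id}$ in \eqref{path}, with $f$ an arbitrary function compactly supported in the open collar. Since $\psi$ is critical, we have the pointwise relation
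\[
\lan\psi_1,E-[\phi_y,\phi]\ran+\lan\psi_2,\nabla_y\phi-d_A\phi_y\ran=\MO(y^\infty).
\]
If $j=2$, the left side tends to $-3\gamma$ as $y\to0$, which is a contradiction.
\end{proof}

\subsection{The Boundary Layer}
The layer is described by functions $W(s)$ and $\mu(s)$ on $(0,+\infty)$ with
\begin{equation}\label{ode}
-W''+\Bigl(1+\frac2{s^2}\Bigr)W=\frac{2\mu}{s^2}.
\end{equation}
Here $\mu$ is the profile of the metric variation and $W$ is the profile of the response. Put
\[
\Lambda=\int_0^\infty s^2\bigl(W^2-(W')^2\bigr)ds.
\]

In Case I, choose $W\in C_c^\infty(0,+\infty)$ with $\Lambda\ne0$, for instance a narrow bump, and define $\mu$ by \eqref{ode}.

In Case II we must take $\mu=1$. The homogeneous equation has the solutions $I_+=\cosh s-s^{-1}\sinh s$ and $I_-=e^{-s}(1+s^{-1})$, with Wronskian $1$. Set
\[
W(s)=2I_-(s)\int_0^s\frac{I_+(t)}{t^2}dt+2I_+(s)\int_s^\infty\frac{I_-(t)}{t^2}dt .
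\]
Then $W>0$, $W=1+\MO(s)$ as $s\to0$, and $W=2s^{-2}+O(s^{-3})$ as $s\to\infty$. The last estimate is preserved by $s\partial_s$. The operator in \eqref{ode} sends $1-W$ to $1$, so $W<1$ by the maximum principle.

\begin{lemma}\label{integrals}
In both cases $\Lambda\ne0$, and
\[
\int_0^\infty\bigl(2s\mu W'+2W(sW)'\bigr)ds=-\frac32\Lambda,\qquad
\int_0^\infty\bigl(s^2W^2-((sW)')^2\bigr)ds=\Lambda .
\]
\end{lemma}
\begin{proof}
There are no boundary terms in the following integrations by parts. First,
\[
\int2W(sW)'=\int W^2,\qquad\int((sW)')^2=\int s^2(W')^2.
\]
Next, \eqref{ode} gives $2\mu=s^2(W-W'')+2W$, so
\[
\int2s\mu W'=-\frac32\int s^2W^2+\frac32\int s^2(W')^2-\int W^2 .
\]
This proves the two formulas. For $\mu=1$ we also have $\int2sW'=-2\int W$. Hence $\frac32\Lambda=\int(2W-W^2)$, which is positive because $0<W<1$.
\end{proof}

\subsection{Approximate Solutions}
Let $U\subset Z$ be a small open set. Choose a function $z$ on $U$ with $|dz|=1$, and an oriented orthonormal coframe $\theta^1,\theta^2,\theta^3=dz$. Taking $z$ to be the signed distance to a surface, we can prescribe $dz$ at a given point. For $\kappa=\pm k$, put
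\[
H=\Re\bigl(e^{i\kappa z}(\theta^1+i\theta^2)\otimes(\theta^1+i\theta^2)\bigr).
\]
This tensor is symmetric and traceless, and it satisfies
\begin{equation}\label{H}
\begin{gathered}
H(dz)=0,\qquad H^2=e-dz\otimes dz,\qquad\star(H\wedge H)=-dz\otimes dz,\\
\curl H=\kappa H+O(1),\qquad d_A^\star H=O(1).
\end{gathered}
\end{equation}
For $\vartheta\in C_c^\infty(U)$, we vary the metric by \eqref{path} with
\[
m=-2\,\vartheta\,\mu(ky)\,H .
\]
This is a path in $\Met$. In Case I we define $H$ on each slice using $h_y$. As $m$ is supported where $y$ is comparable to $1/k$, this changes all quantities by $O(k^{-\infty})$.

Since $\operatorname{tr}m=0$, the derivative of \eqref{flow} along this path, at fixed $u$, is
\[
S=\bigl(\star m(E-[\phi_y,\phi]),\ \star m(\nabla_y\phi-d_A\phi_y),\ d_A\star m\phi\bigr).
\]
Its most singular part is $S_0=(0,\,2\vartheta\mu y^{-2}\star H,\,0)$. Put
\[
p(y)=\kappa W(ky),\qquad q(y)=y^{-1}(sW)'|_{s=ky}.
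\]
By \eqref{ode}, these satisfy
\begin{equation}\label{pq}
p'+\frac py-\kappa q=0,\qquad q'-\frac qy-\kappa p+\frac{2\mu}{y^2}=0 .
\end{equation}
Let $w_0$ be the variation with
\[
a=\zeta\vartheta pH,\qquad b=\zeta\vartheta qH,\qquad a_y=b_y=0 .
\]
In Case II the variation of the residue is $\dot e=-\frac12m=\vartheta H$, and $q-1/y$ is bounded. So $w_0$ has the pole required by \eqref{config}.

To state the estimates, put
\[
\hat y=\min(y,1),\qquad\epsilon_k(y)=\frac1{\hat y(1+k\hat y)}.
\]
For $y\le1$ we have $|p|\le C\epsilon_k$ and $|q|\le Cy^{-1}(1+ky)^{-2}$.

Consider $S+\MD w_0$. By \eqref{lin}, \eqref{eig}, \eqref{H} and \eqref{pq}, the following terms cancel $\zeta S_0$: those containing $p'$ or $q'$, those in which a derivative falls on $e^{i\kappa z}$, and the brackets with $e/y$. Such terms do not occur in the two scalar components, because $H(dz)=0$ and $H$ is symmetric. All other terms of $\MD w_0$ are $O(\epsilon_k)$. Also $S-\zeta S_0=O(1/\hat y)$, where we use $H(dz)=0$ again.

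In Case I, $1/y\le C\epsilon_k$ on the support of $m$, and we put $w_1=0$. In Case II, write
\[
S-\zeta S_0=\Re(e^{i\kappa z}R).
\]
Here $R=\MO(y^{-1})$ is independent of $\kappa$. It converges exponentially over the end, and its limit is zero if the end is reducible. Let $\sigma$ be the symbol of $\MD$ in the direction $dz$, as in Lemma \ref{conf}. Let $\theta(s)$ be a cut-off equal to $0$ for $s\le1$ and to $1$ for $s\ge2$, and put
\[
w_1=-\kappa^{-1}\theta(ky)\Re(e^{i\kappa z}\sigma^{-1}R).
\]

In both cases the residual $r=S+\MD(w_0+w_1)$ now satisfies
\[
|r|\le C\epsilon_k,\qquad\hat y|\nabla r|\le C(1+k\hat y)\epsilon_k .
\]
Over the end, these bounds hold for the limit of $r$, and they hold with an extra factor $e^{-\delta y}$ for the decaying part. By interpolation,
\[
\|r\|_{\ME^0}\le C\sup_y\,\hat y^{1-\lambda}(1+k\hat y)^\alpha\epsilon_k
=C\sup_y\,\hat y^{3/4}(1+k\hat y)^{-7/8}\le Ck^{\lambda}.
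\]
Lemma \ref{correct} gives $V_\kappa(\vartheta)\in K$, linear in $\vartheta$. Its field component is
\begin{equation}\label{udot}
\begin{gathered}
\dot u=w_0+w_1+v,\\
|w_0|+|w_1|\le C\epsilon_k,\qquad |w_1|\le\frac{C}{k\hat y}\mathbf 1_{\{y\ge1/k\}},\qquad |v|+\hat y|\nabla v|\le Ck^\lambda\hat y^\lambda .
\end{gathered}
\end{equation}

\subsection{Computation of the Hessian}
Let $\MQ$ be the coefficient of $t^2$ in $\MF$ along the path $(\star_t,\,u+t\dot u)$.

\begin{lemma}\label{flat}
$\MH_\psi(V_\kappa)=\lan\psi^\flat,\MQ\ran$.
\end{lemma}
\begin{proof}
In Case I there is nothing to prove. In Case II, $\MQ_1$ and $\MQ_3$ are $O(y^{\lambda-1})$ and $\MQ_2=O(y^{-2})$. By Proposition \ref{lead}, the second components of $\psi$ and $\psi^\flat$ are $\MO(y^{3/2})$. So all the pairings converge absolutely.

To obtain a path of configurations \eqref{config}, we must add $t^2(0,\zeta\ddot e/2y)+O(t^3)$ to $u+t\dot u$. This changes the second order term by $\ML(0,\zeta\ddot e/2y)$. Its pairing with $\psi$ is a boundary term of size $|\psi_2|/y$, which tends to zero. Thus $\MH_\psi(V_\kappa)=\lan\psi,\MQ\ran$.

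Now apply \eqref{noether} along the path, using the exact element of $K$. The terms of order $t$ give $\Delta_ub_y=0$, so $b_y=0$ by Lemma \ref{vanish}. Hence $\phi_y$ vanishes along the whole path, and the terms of order $t^2$ give
\[
\nabla_y\MQ_3-d_A\MQ_2-[\MQ_1\wedge\phi]=0 .
\]
Pair this with $\zeta\xi$ and integrate by parts. The boundary term is $O(y^2\cdot y^{\lambda-1})$, so $\lan\psi_{\zeta\xi},\MQ\ran=0$.
\end{proof}

\begin{proposition}\label{asym}
If $j=1$, then
\[
\MH_\psi(V_\kappa(\vartheta))=-\frac32\,\sgn(\kappa)\,\Lambda\int_Z\vartheta^2\,c(dz,dz)+o(1).
\]
If $j=2$, there is a quadratic form $B$ on $\Theta$, independent of $\kappa$, such that
\[
\MH_\psi(V_\kappa(\vartheta))=\frac{\Lambda}{k}\int_Z\vartheta^2\gamma+\frac{B(\vartheta)}{\kappa}+o(k^{-1}).
\]
\end{proposition}
\begin{proof}
By \eqref{flow} and \eqref{lin},
\[
\MQ=M(\dot u)+N(\dot u)-\tfrac12\bigl(0,0,\nabla_y(|m|^2\phi_y\vol)\bigr),
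\]
where
\[
M(\eta)=\bigl(\star m\MT_1,\ \star m\MT_2,\ d_A\star mb+[a\wedge\star m\phi]\bigr)
\]
and $N$ is a pointwise quadratic expression. When $a_y=b_y=0$,
\[
N=\bigl(-[a\wedge b],\ b\wedge b-a\wedge a,\ [a\wedge\star b]\bigr).
\]
The last term of $\MQ$ pairs to zero with $\psi^\flat$. This follows from Lemma \ref{conf} in Case I, and from $\phi_y=0$ in Case II.

Integration by parts gives
\begin{equation}\label{Xi}
\lan\psi^\flat,M(\eta)\ran=\int_X\lan\Re(e^{i\kappa z}\Xi),\eta\ran,\qquad\Xi=\MO(y^{j-1}),
\end{equation}
uniformly in $k$, for $\eta=w_0,w_1,v$. No factor of $\kappa$ appears, since $H(dz)=0$. There is no boundary term, since $|\psi_1^\flat||a|+|\psi_2^\flat||b|\to0$. In Case II, $\Xi$ is independent of $\kappa$. Both $\Xi$ and $\psi^\flat$ decay exponentially, so the region away from the boundary obeys the same estimates as the region $y\approx1$.

\smallskip
\emph{Step 1: the quadratic terms containing $w_1$ or $v$.}
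By \eqref{udot}, these are bounded by a multiple of
\[
\int_{1/k}^1y^j\frac{\epsilon_k}{ky}\,dy+k^\lambda\int_0^1y^{j+\lambda}\epsilon_k\,dy+k^{2\lambda}\int_0^1y^{1+2\lambda}\,dy .
\]
For $j=1$ this is $O(k^{-1}+k^\lambda+k^{2\lambda})$. For $j=2$ it is $O(k^{-2}\log k+k^{\lambda-1}+k^{2\lambda})$. As $\lambda=-3/4$, it is $o(k^{1-j})$ in both cases.

\smallskip
\emph{Step 2: the linear terms in $w_1$ and $v$.}
If $j=1$, then \eqref{Xi} and \eqref{udot} bound these by $C(k^{-1}\log k+k^\lambda)$.

If $j=2$, we are in Case II by Lemma \ref{j1}. For $v$, we integrate by parts once along $\nabla z$ in \eqref{Xi}. This gives the bound $Ck^{\lambda-1}\int_0^1y^\lambda dy=o(k^{-1})$.

For $w_1$, we use that $|\Xi||R|$ is integrable. The product of $\Re(e^{i\kappa z}\Xi)$ and $\Re(e^{i\kappa z}\sigma^{-1}R)$ is the sum of a term independent of $\kappa$ and terms with the factors $e^{\pm2i\kappa z}$. By dominated convergence and the Riemann-Lebesgue lemma, the contribution of $w_1$ is $\kappa^{-1}B_1(\vartheta)+o(k^{-1})$, with $B_1$ independent of $\kappa$.

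\smallskip
\emph{Step 3: the lower order terms in $w_0$.}
Let $\Xi_0$ be the tensor obtained in \eqref{Xi} from the leading term of $\psi^\flat$ and the pair $(\omega,e/y)$. Then $\Xi_1=\Xi-\zeta\Xi_0$ is $\MO(y^{j-1/2})$. Likewise, $\psi^\flat$ differs from its leading term by $\MO(y^{j+1/2})$. The pairing of this difference with $N(w_0)$, and the pairing of $\Xi_1$ with the $b$ component of $w_0$, are bounded by a multiple of
\[
\int_0^1y^{j-3/2}(1+ky)^{-2}dy=O(k^{1/2-j}).
\]

It remains to pair $\Xi_1$ with $a=\zeta\vartheta pH$. For $j=1$ the result is $O(\int_0^1y^{1/2}\epsilon_k\,dy)=O(k^{-1/2})$. For $j=2$, note that $\kappa p=k^2W(ky)$ converges to $2y^{-2}$ and is bounded by $Cy^{-2}$, while $y^{-2}\Xi_1$ is integrable. As in Step 2, the contribution is $\kappa^{-1}B_2(\vartheta)+o(k^{-1})$.

\smallskip
\emph{Step 4: the main term.}
We are left with the leading term of $\psi^\flat$, paired with $M(w_0)+N(w_0)$ at the pair $(\omega,e/y)$. By the decay of $W$, removing the cut-off $\zeta$ costs $O(k^{-j})$. By \eqref{H}, the first two components of $M(w_0)+N(w_0)$ are then the Hodge duals of
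\[
\vartheta^2\bigl(-2\mu p'H^2+2pq\,dz\otimes dz\bigr),\qquad
\vartheta^2\bigl(-2\mu q'H^2+(p^2-q^2)\,dz\otimes dz\bigr).
\]

If $j=1$, we pair the first of these with $yc$. Since $c$ is traceless, $\lan c,H^2\ran=-c(dz,dz)$. By Lemma \ref{integrals}, the coefficient of $\vartheta^2c(dz,dz)$ is
\[
\int_0^\infty y(2\mu p'+2pq)\,dy=\sgn(\kappa)\int_0^\infty\bigl(2s\mu W'+2W(sW)'\bigr)ds=-\frac32\sgn(\kappa)\Lambda .
\]

If $j=2$, then $\mu=1$ and we pair the second with $y^2\gamma e$. We have
\[
\int_0^\infty y^2q'\,dy=-2\int_0^\infty yq\,dy=-\frac2k\,\bigl[sW\bigr]_0^\infty=0.
\]
So the coefficient of $\vartheta^2\gamma$ is
\[
\int_0^\infty y^2(p^2-q^2)\,dy=\frac1k\int_0^\infty\bigl(s^2W^2-((sW)')^2\bigr)ds=\frac\Lambda k .
\]
The proposition follows, with $B=B_1+B_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
If $j=1$, choose $U$ connected and $z$ so that $c(dz,dz)$ does not vanish on $U$. For any finite dimensional $\Theta\subset C_c^\infty(U)$ and large $k$, the forms $\MH_\psi\circ V_k$ and $\MH_\psi\circ V_{-k}$ are definite on $\Theta$, with opposite signs. With Lemmas \ref{conf} and \ref{j1}, this settles Case I. It also settles Case II when $j=1$.

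If $j=2$, choose $U$ connected so that $\gamma$ does not vanish on it. Then
\[
k\,(\MH_\psi\circ V_k+\MH_\psi\circ V_{-k})(\vartheta)\longrightarrow2\Lambda\int_Z\vartheta^2\gamma ,
\]
and the limit is definite on $\Theta$. So $2\operatorname{rank}\MH_\psi\ge\dim\Theta$, which is arbitrary.
\end{proof}

\section{Transversality}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
By Section \ref{kur}, it suffices to consider one Kuranishi chart $\MK$. We must show that the metrics $g\in\Met$ for which $\MK(g,\cdot)$ has a non-regular zero form a meagre set. We divide the zeros into two classes. By second countability, it suffices to treat a neighborhood of each point in each class. We take these neighborhoods to be products of a closed neighborhood in $\Met$ with a compact set.

First let $(g,x)$ be a zero at which $D\MK$ is surjective. There is a finite dimensional space $\MV$ of smooth metric variations such that $D\MK$ is surjective on $\MV\times\R^{n_1}$, and this persists in a neighborhood. The metrics with a non-regular zero in this neighborhood form a closed set. By Sard's theorem, it meets each affine space $g'+\MV$ in a set of measure zero. Hence it is nowhere dense.

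The remaining zeros come from the set
\[
\mathcal S=\{(g,x,\ell)\in\Met\times\R^{n_1}\times S^{n_2-1}:\ \MK(g,x)=0,\ \ell\circ D\MK_{(g,x)}=0\}.
\]
Fix a point of $\mathcal S$ and put $n=n_1+n_2$. By Propositions \ref{fred}(4) and \ref{main}, there are vectors $V_1,\dots,V_n$, with smooth metric components, for which the matrix $\ell\circ D^2\MK(V_i,V_l)$ is invertible. Let $\MV$ be the span of their metric components. The map
\[
\Gamma(g',x',\ell')=\bigl(\ell'\circ D\MK_{(g',x')}(V_i)\bigr)_{i=1}^n\in\R^n
\]
vanishes on $\mathcal S$. In a neighborhood of our point, its restriction to each $(g'+\MV)\times\R^{n_1}\times S^{n_2-1}$ is a submersion. The zero set of this restriction has dimension $\dim\MV-1$, so its projection to $g'+\MV$ has measure zero. Thus the zeros of $\Gamma$ in this neighborhood project to a closed nowhere dense subset of $\Met$.

Therefore all solutions are regular for a residual set of metrics. The dimension of the moduli space is given by Proposition \ref{fred}(1).
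\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
At a regular solution $\MD$ is surjective, so its index $-3\chi(X)$ is non-negative. If $b_1(X)=0$ and $\partial X$ is connected, then $b_3(X)=\dim H^1(X,\partial X;\R)=0$. Hence $\chi(X)=1+b_2(X)>0$.
\end{proof}

\section{Some Applications}

\subsection{Removing the Gluing Obstruction}
When the index is negative, Theorem \ref{thmB} achieves transversality by making all solutions disappear. The indefiniteness in Proposition \ref{main} lets us keep a given solution instead.

\begin{proposition}\label{dense}
In Case I, every Nahm pole solution $(g,u)$ is a limit of Nahm pole solutions $(g',u')$, with $g'\to g$ in $\Met$, at which $D\MF$ is surjective.
\end{proposition}
\begin{proof}
The argument is of the kind used in \cite[Chapter 20]{AS}. Work in a Kuranishi chart centered at $(g,u)$, and let $n>0$ be the corank of $D\MK$. The Hessians of the critical elements form a quadratic map $Q$ from the smooth vectors in $\operatorname{Ker}D\MK$ to $\operatorname{Coker}D\MK=\R^n$.

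By Proposition \ref{main}, for each $\ell\ne0$ the form $\ell\circ Q$ takes negative values on every subspace of finite codimension. By compactness of $S^{n-1}$, each such subspace contains a finite dimensional subspace $K'$ on which every $\ell\circ Q$ takes a negative value. Then $Q(K')$ lies in no closed half-space, so it generates $\R^n$ as a convex cone. Inductively, choose $2n$ such subspaces $K_1,\dots,K_{2n}$ that are mutually orthogonal for $Q$.

Pick $V_i\in K_i$ for $i\le n$ so that the vectors $Q(V_i)$ form a basis of $\R^n$. We use the following theorem of B\'ar\'any \cite{Ba}: if a vector of $\R^n$ lies in the convex cone generated by each of $n$ sets, then it is a non-negative combination of $n$ vectors, one from each set. This gives $V_i\in K_i$ for $n<i\le2n$ with $\sum_{i=1}^{2n}Q(V_i)=0$. For $V=\sum V_i$ we have $Q(V)=0$ and $DQ_V(V_i)=2Q(V_i)$. So $V$ is a regular zero of $Q$.

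Let $C$ be a finite dimensional space of smooth vectors that $D\MK$ maps isomorphically onto its image. For $V'\in\sum K_i$ and $V''\in C$, the map
\[
(\varepsilon,V',V'')\longmapsto\varepsilon^{-2}\MK\bigl((g,0)+\varepsilon V'+\varepsilon^2V''\bigr)
\]
extends smoothly to $\varepsilon=0$. There it equals $D\MK(V'')+\frac12D^2\MK(V',V')$, which has a regular zero with $V'=V$. This regular zero persists for small $\varepsilon\ne0$. It gives zeros of $\MK$ at which $D\MK$ is surjective, and their metrics tend to $g$ in a finite dimensional family in $\Met$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Proposition \ref{dense}, we may assume that $D\MF$ is surjective at both solutions. Choose finite dimensional spaces $\MV_i$ of smooth metric variations such that
\[
(\dot g,\eta)\longmapsto\bigl(D\MF(\dot g,\eta),\,d^{0,\star}\eta\bigr),\qquad\dot g\in\MV_i,
\]
is surjective over $X_i$. The common limit is acyclic, so this operator remains surjective if we use unweighted H\"older norms over the end to be glued. Choose bounded right inverses $G_i$ for these norms.

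We now follow \cite[Section 8]{He2}, with $\MV_1\oplus\MV_2$ in place of the obstruction space. Cutting off the two solutions in the middle of the neck gives an approximate solution with error $O(e^{-\delta'T})$ for some $\delta'>0$. Patch $G_1$ and $G_2$ using cut-off functions on the neck with derivatives $O(1/T)$. The metric components need no cut-off, since they are supported in the collars. The result is a right inverse up to an error of norm $o(1)$. So the glued operator has a right inverse that is bounded independently of $T$.

The second derivative of $\MF$ is also bounded independently of $T$, since the metric is fixed over the neck and the equations are quadratic there. For large $T$, the contraction mapping theorem gives an exact solution, with corrections of size $O(e^{-\delta'T})$ to the fields and to the metrics. It is a Nahm pole solution by the regularity results used in Proposition \ref{fred}(4).
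\end{proof}

\subsection{Examples}
We end by checking that the moduli spaces in Theorem \ref{thmA} can be non-empty for an open set of metrics. Over a closed hyperbolic 3-manifold, Kronheimer found the solution $(\omega,\coth(y)\,e)$; see \cite[Section 2]{He2}. Its role in Teichm\"uller TQFT is discussed in \cite{Mi}.

\begin{proposition}
Kronheimer's solution is regular. Hence every metric near the hyperbolic one admits a regular Nahm pole solution over $Y\times(0,+\infty)$.
\end{proposition}
\begin{proof}
By \eqref{lin}, we can write $\MD=\partial_y-\mathbf D-\coth(y)\mathbf B$, where
\begin{align*}
\mathbf D(a,b,a_y,b_y)&=(\curl b+d_\omega a_y,\ \curl a+d_\omega b_y,\ d_\omega^\star a,\ d_\omega^\star b),\\
\mathbf B(a,b,a_y,b_y)&=\bigl(\mathsf La+[b_y,e],\ -\mathsf Lb-[a_y,e],\ -\textstyle\sum_i[t_i,b_i],\ \sum_i[t_i,a_i]\bigr).
\end{align*}
Both operators are symmetric, and $\mathbf B$ has eigenvalues $\pm1,\pm2$. Since $e$ is parallel, a direct computation gives $\mathbf{DB}+\mathbf{BD}=0$. Thus $(\mathbf D+\mathbf B)^2\ge1$, and the limit is acyclic.

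An element $\eta$ of the kernel of $\MD$ is $\MO(y)$ and decays exponentially. Integration by parts gives
\[
0=\|\MD\eta\|_{L^2}^2=\|\mathbf D\eta\|^2_{L^2}+\|\partial_y\eta-\coth(y)\mathbf B\eta\|_{L^2}^2 .
\]
So the component of $\eta$ in the $\nu$-eigenspace of $\mathbf B$ is $(\sinh y)^\nu$ times a section over $Y$. Such a component is unbounded at one of the two ends of $(0,+\infty)$ unless it vanishes. Hence $\eta=0$. The index is zero, so $\MD$ is invertible, and the last statement follows from the implicit function theorem.
\end{proof}

\end{document}
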